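\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\setlist{topsep=3pt,itemsep=1pt,parsep=0pt}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\tA}{\mathbb A}
\newcommand{\tB}{\mathbb B}
\newcommand{\tC}{\mathbb C}
\newcommand{\tD}{\mathbb D}
\newcommand{\tE}{\mathbb E}
\newcommand{\tF}{\mathbb F}
\newcommand{\tG}{\mathbb G}
\newcommand{\tH}{\mathbb H}
\newcommand{\tI}{\mathbb I}
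\newcommand{\tBC}{\mathbb{BC}}
\newcommand{\bdg}{\mathbf B}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vv}{\mathbf v}
\newcommand{\Gc}{\check G}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}

\title{Incidence forms of bidirected graphs and the strong classification of non-negative quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jim\'enez Gonz\'alez and Mr\'oz determined the connected integral quadratic forms that are incidence forms of bidirected graphs, and read their $\Z$-equivalence class off the graph. We sharpen both parts of this result. First, we count the graphs with a given incidence form up to switching, which solves their switching class problem. Second, we determine the incidence form up to the finer relation of strong Gram congruence. This follows from a complete strong classification of connected non-negative Cox-regular forms, of every Dynkin type and corank, by conjugacy classes of Weyl group elements. As applications we find all types and coranks in which Simson's Coxeter spectral question has a positive answer (in general it does not), and we prove Lewis's conjecture on Hurwitz orbits in finite Coxeter groups.
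\end{abstract}

\section{Introduction}\label{sec:intro}

An integral quadratic form
\[
q(x_1,\dots,x_n)=\sum_i q_ix_i^2+\sum_{i<j}q_{ij}x_ix_j
\]
is encoded by the upper triangular matrix $\Gc_q$ of its coefficients, or by the symmetric matrix $G_q=\Gc_q+\Gc_q^\tr$. Two forms are \textbf{$\Z$-equivalent} if their symmetric matrices are congruent over $\Z$. They are \textbf{strongly Gram congruent}, written $q\approx q'$, if $\Gc_{q'}=T^\tr\Gc_qT$ for some $T\in\mathrm{Gl}_n(\Z)$. We call $q$ a \textbf{unit form} if all $q_i=1$, and \textbf{Cox-regular} if all $q_i>0$ and each $q_{ij}$ is divisible by $q_i$ and by $q_j$. The \textbf{Coxeter polynomial} of a Cox-regular form is the characteristic polynomial of $\Phi_q=-\Gc_q^{-1}\Gc_q^\tr$. It is an invariant of $\approx$, but not of $\Z$-equivalence.

For non-negative forms the weaker classifications are known. Barot and de la Pe\~na \cite{BP} classified connected unit forms up to $\Z$-equivalence by Dynkin type and corank, and Mr\'oz and Zaj\k{a}c \cite{MZ} extended this to Cox-regular forms. The classification up to Gabrielov equivalence is due to Peng and Xu \cite{PX}, in the language of intersection matrices. The strong classification is a problem of Simson \cite{Si13}, see \cite[Problems 1 and 2]{JG}. It has been solved for positive forms by Simson \cite{Si}, and for unit forms of type $\tA$ by Jim\'enez Gonz\'alez \cite{JG}.

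In \cite{JM}, Jim\'enez Gonz\'alez and Mr\'oz attach to each bidirected graph $\bdg$ its incidence form $q_\bdg$. Their Theorems A and B say that the connected irreducible incidence forms are the non-negative forms of Dynkin types $\tA$, $\tD$ and $\tC$. They also express the type and the corank, hence the $\Z$-equivalence class, in terms of $\bdg$. This describes the image of $\bdg\mapsto q_\bdg$. We describe its fibres, both up to equality and up to $\approx$, in three main results. The remaining definitions are given in Section \ref{sec:basics}.

\begin{theoremA}
For an integral quadratic form $q$ with all $q_i\ne0$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The form $q$ is non-negative and Cox-regular, and each of its connected components is a unit form of type $\tA$ or $\tD$, an irreducible form of type $\tC_r$ with $r\ge2$, or twice a unit form of type $\tA_1$.
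\item $q=q_\bdg$ for some bidirected graph $\bdg$.
\end{enumerate}
Moreover, if $q$ has $a$, $b$ and $d$ unit components of types $\tA_1$, $\tA_3$ and $\tD_4$ respectively, then the number of switching classes of graphs in \textnormal{(ii)} is
\[
2^b\,3^d\sum_{0\le k\le a/2}\frac{a!}{2^k\,k!\,(a-2k)!}.
\]
\end{theoremA}

Thus a connected incidence form comes from two switching classes in type $\tA_3$, three in type $\tD_4$, and one in all other cases. This solves the problem posed in \cite[7.4]{JM}, where uniqueness was proved in type $\tA_r$ with $r\geq4$. The proof is in subsection \ref{subsec:A}.

The second result is the central one, and it is not restricted to incidence forms. A non-negative Cox-regular form $q$ determines a finite root system $R_q$ in $\R^n/\ker G_q$, and $\Phi_q$ induces an element $w_q$ of its Weyl group (Lemma \ref{L:roots}). A \textbf{mutation} of $q$ is a change of basis that inverts the sign of some $e_i$, or replaces $(e_i,e_{i+1})$ by $(e_{i+1}-\frac{q_{i,i+1}}{q_i}e_i,\ e_i)$, or is inverse to such a replacement.

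\begin{theoremB}
For connected non-negative Cox-regular forms $q,q':\Z^n\to\Z$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $q\approx q'$.
\item The form $q'$ is obtained from $q$ by a sequence of mutations.
\item The diagonal coefficients of $q$ and $q'$ agree up to order, and some isometry $g:R_q\to R_{q'}$ satisfies $gw_qg^{-1}=w_{q'}$.
\end{enumerate}
\end{theoremB}

We prove this in subsection \ref{subsec:B}. Propositions \ref{P:sl} and \ref{P:nsl} complete the classification by determining which invariants occur.

For incidence forms the invariants can be seen in the graph. Let $\bdg$ have arrows $1,\dots,n$. Start at a vertex $u$, inspect the arrows in the order $n,\dots,1$, and cross each one that is incident to the current vertex. If this walk ends at $v$ and crosses $j$ bidirected arrows, put $w_\bdg(e_u)=(-1)^je_v$. Then $w_\bdg$ is a signed permutation, and each of its cycles is positive or negative according to the product of its signs. The \textbf{cycle type} of $\bdg$ is the pair of partitions $(\pi^+;\pi^-)$ listing the lengths of the positive and of the negative cycles.

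\begin{theoremC}
For connected bidirected graphs $\bdg$ and $\bdg'$ with at least five vertices and no directed loops, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $q_\bdg\approx q_{\bdg'}$.
\item The graphs have the same number of arrows, the same number of loops and the same cycle type, and are both balanced or both unbalanced.
\end{enumerate}
Moreover, let $\pi^+$ and $\pi^-$ have $k^+$ and $k^-$ parts and total size $m\ge5$. Such a graph with cycle type $(\pi^+;\pi^-)$ and $n$ arrows, $h$ of them loops, exists if and only if
\[
h\equiv k^-\pmod 2\qquad\text{and}\qquad n-h=m+k^++k^--2+2g\quad\text{for an integer }g\ge0.
\]
It can be chosen balanced if and only if $h=k^-=0$, and unbalanced unless $h=k^-=g=0$.
\end{theoremC}

The proof is in subsection \ref{subsec:C}. The balanced case is the theorem of \cite{JG}. The results and their proofs have the following applications:
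\begin{itemize}
\item the strong classification of all non-negative unit forms, connected or not, see Corollary \ref{C:disc};
\item a complete answer to Simson's question whether Dynkin type and Coxeter polynomial determine a connected non-negative unit form up to $\approx$, see Theorem \ref{T:Simson} and the counterexample in seven variables in Example \ref{E:seven};
\item a proof of Lewis's conjecture \cite[\S5]{Le} on reflection factorizations in finite Coxeter groups, see Theorem \ref{T:Lewis}.
\end{itemize}
The last conjecture was known for symmetric groups \cite{Kl}, dihedral groups \cite{Be}, Coxeter elements \cite{LR} and parabolic quasi-Coxeter elements \cite{DL}. Types $\tB$ and $\tD$ were recently treated by Wegener \cite{We}. The case of Weyl groups is the main step towards Theorem B.

Throughout, $\N=\{0,1,2,\dots\}$ and $e_1,e_2,\dots$ are canonical basis vectors. For standard facts on root systems and affine Weyl groups we refer to \cite{Bo}.

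\section{Definitions and basic properties}\label{sec:basics}

A form is \textbf{connected} if the graph with edges $\{i,j\}$ for $q_{ij}\neq0$ is connected, and \textbf{irreducible} if its coefficients have no common factor. Its \textbf{rank} and \textbf{corank} are those of $G_q$.

Root systems are finite and crystallographic, may be non-reduced, and carry a fixed inner product. For a root system $R$ spanning a space $V$ of dimension $r$, we write $W$ for its Weyl group and $Q$, $Q^\vee$, $P$ for its root, coroot and weight lattices. Here $\alpha^\vee=2\alpha/(\alpha,\alpha)$, and $s_\alpha$ is the reflection in $\alpha$. If $H\subseteq W$ is generated by reflections, then $R_H=\{\alpha\in R:s_\alpha\in H\}$, and $Q_H$ is the lattice spanned by $R_H$. An element $w\in W$ is \textbf{elliptic} if its fixed space $\Fix(w)$ is zero. In simply laced systems all roots have squared length $2$.

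For a sequence of roots $\va=(\alpha_1,\dots,\alpha_n)$, let $\langle\va\rangle$ be the group generated by the $s_{\alpha_i}$, and put
\[
w(\va)=s_{\alpha_1}\cdots s_{\alpha_n},\qquad q_\va(x)=\tfrac12\Big\|\sum_i x_i\alpha_i\Big\|^2.
\]
We call $w(\va)$ the \textbf{product} of $\va$, and we call $\va$ \textbf{full} if $\langle\va\rangle=W$. The next lemma is essentially known, cf.\ \cite{Ho} for (b).

\begin{lemma}\label{L:roots}
Let $q:\Z^n\to\Z$ be non-negative and Cox-regular of rank $r$. Give $V=\R^n/\ker G_q$ the inner product induced by $G_q$, and let $\va=(\alpha_1,\dots,\alpha_n)$ be the image of $(e_1,\dots,e_n)$, so that $q=q_\va$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The union $R_q$ of the $\langle\va\rangle$-orbits of the $\alpha_i$ is a root system in which $\va$ is full, with $Q=\sum\Z\alpha_i$ and $Q^\vee=\sum\Z\alpha_i/q_i$. It is irreducible if and only if $q$ is connected.
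\item The matrix $\Phi_q$ fixes $\ker G_q$ pointwise and induces $w_q:=w(\va)$ on $V$. The Coxeter polynomial is $(t-1)^{n-r}\det(t-w_q)$. If $n=r$, then $\det(1-w_q)=\det[(\alpha_i,\alpha_j^\vee)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\alpha_i^\vee=\alpha_i/q_i$, so Cox-regularity says that all $(\alpha_i,\alpha_j^\vee)$ are integers. Hence $\langle\va\rangle$ preserves the two groups in (a), which pair integrally. They are lattices because $\ker G_q$ is a rational subspace. So $\langle\va\rangle$ is finite, and (a) follows.

Lift $s_{\alpha_i}$ to the map $s_i(x)=x-q_i^{-1}(G_qx)_i\,e_i$ of $\R^n$, and let $y=s_1\cdots s_nx$. Since $s_i$ changes only the $i$-th coordinate,
\[
q_iy_i+\sum_{j>i}q_{ij}y_j=-q_ix_i-\sum_{j<i}q_{ji}x_j .
\]
Thus $y=\Phi_qx$. The other claims follow from $1-\Phi_q=\Gc_q^{-1}G_q$.
\end{proof}

Conversely, let $R$ be irreducible with all $(\alpha,\alpha)$ even integers, and let $\va$ be full and contain roots of every length. Then $q_\va$ is connected, non-negative and Cox-regular, with root system $R$. We define the \textbf{Dynkin type} of a connected form $q$ to be the type of $R_q$.

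\begin{remark}
For unit forms this is the Dynkin type of \cite{BP}, since $\Z^n$ modulo the radical of $q$ is the root lattice. In \cite[Section 5]{JM} an irreducible form has type $\tC$ if the set of its diagonal coefficients is $\{1,2\}$ and $q_iq_j$ divides $q_{ij}$. The first condition leaves the systems $\tB_r$, $\tC_r$ and $\tF_4$. The second says that the inner product is integral on $Q^\vee$, which singles out $\tC_r$ (with $\tB_2=\tC_2$). So the definitions agree.
\end{remark}

\begin{lemma}\label{L:recover}
Every irreducible root system satisfies $R=\{\alpha\in Q\setminus\{0\}:\alpha^\vee\in Q^\vee\}$.
\end{lemma}
\begin{proof}
Rescale so that $N(x)=\frac12(x,x)$ has minimum $1$ on $R$, and let $p$ be its maximum on $R$. Then $N$ is integral on $Q$ and $pN$ is integral on $Q^\vee$. As $N(\alpha^\vee)=1/N(\alpha)$, every $\alpha$ in the right-hand set has $N(\alpha)\mid p$. Outside types $\tC$ and $\tBC$, all such vectors of $Q$ are roots. In these two types, in standard coordinates, the only other such vectors have four coordinates $\pm1$ and the rest zero. For them $\alpha^\vee=\alpha/2\notin\Z^r=Q^\vee$.
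\end{proof}

The following two lemmas collect standard facts in the form in which we need them.

\begin{lemma}\label{L:coset}
Let $R$ be simply laced and let $H$ be a reflection subgroup. Then $R\cap Q_H=R_H$, and $R\cap(\alpha+Q_H)=H\alpha$ for every $\alpha\in R\setminus R_H$.
\end{lemma}
\begin{proof}
Write $\delta\in Q_H$ as $\gamma_1+\dots+\gamma_k$ with $\gamma_j\in R_H$ and $k$ minimal. Then all $(\gamma_i,\gamma_j)\ge0$, so $(\delta,\gamma_j)\ge2$ and $(\delta,\delta)\ge2k$. This gives the first claim. Suppose that $\beta=\alpha+\delta$ is a root and $k\ge1$. Neither $\alpha$ nor $\beta$ lies in $R_H$, so their inner products with $\gamma_1$ lie in $\{0,\pm1\}$. Hence $(\beta,\gamma_1)=1$ and $s_{\gamma_1}\beta=\beta-\gamma_1$. Induction on $k$ gives $\beta\in H\alpha$. The opposite inclusion is clear.
\end{proof}

\begin{lemma}\label{L:alcove}
Let $R$ be irreducible and simply laced, let $\chi:Q\to\Z/d$ be a surjective homomorphism, and put $R_\chi=R\cap\ker\chi$.
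\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $R_\chi$ has rank $r$, then $d\le6$. If in addition $d=5$ or $d=6$, then $R=\tE_8$ and $R_\chi$ has type $2\tA_4$ or $\tA_5+\tA_2+\tA_1$, respectively.
\item If $w\in W$ and $\chi$ vanishes on $(1-w)P$, then $w$ lies in the Weyl group of $R_\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $x\in V$ with $(x,\beta)\equiv\chi(\beta)/d$ modulo $\Z$ for all $\beta\in Q$. Then $d$ is the order of $x$ modulo $P$, and $R_\chi$ consists of the roots normal to the affine walls through $x$.

In (a), $x$ is a vertex of an alcove. It is therefore conjugate under $W\ltimes Q$ to $0$ or to some $\omega_i/m_i$, where $\omega_i$ is a fundamental weight and $m_i$ is the corresponding coefficient of the highest root. In the first case $d=1$. In the second $d=m_i$, and the diagram of $R_\chi$ is the extended Dynkin diagram without node $i$. The claim is read off these diagrams.

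In (b), the hypothesis gives $wx-x\in Q$. So $w$ is the linear part of an element of the stabilizer of $x$ in $W\ltimes Q$, and this stabilizer is generated by reflections.
\end{proof}

A \textbf{bidirected graph} $\bdg$ has vertices $1,\dots,m$ and arrows $1,\dots,n$. Arrow $i$ has two signed endpoints $(u,\epsilon)$ and $(v,\epsilon')$, recorded by the vector $b_i=\epsilon e_u+\epsilon'e_v$. It is \textbf{directed} if $\epsilon\ne\epsilon'$, \textbf{bidirected} otherwise, and a \textbf{loop} if $u=v$. The \textbf{incidence form} is $q_\bdg(x)=\frac12\|\sum x_ib_i\|^2$. A \textbf{switching} applies one signed permutation of the coordinates to all the $b_i$. The graph is \textbf{balanced} if every closed walk crosses an even number of bidirected arrows.

Our graphs have no isolated vertices and no directed loops. A directed loop has $b_i=0$, so it only adds a variable on which the form does not depend, and it may be placed anywhere. With this convention $\bdg$ is a sequence of roots of $\tC_m$. The reflection $s_{b_i}$ sends $e_u$ to $-\epsilon\epsilon'e_v$, so the map $w_\bdg$ of Section \ref{sec:intro} equals $s_{b_1}\cdots s_{b_n}$.

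\section{Dynkin types $\tA$, $\tC$ and $\tD$}

In this section we use the description of line graphs by root systems, which goes back to \cite{CGSS,Za}. Cameron \cite{Cam} applied it to Whitney's theorem for generalized line graphs. We call the following subsets of $\R^m$ \textbf{standard}, where $u\ne v$, and $m\geq 2$ in the first two cases:
\[
\tA_{m-1}=\{e_u-e_v\},\qquad \tD_m=\{\pm e_u\pm e_v\},\qquad \tC_m=\{\pm e_u\pm e_v\}\cup\{\pm2e_u\}.
\]
All are irreducible except $\tD_2$. The only isometry between distinct ones is $\tA_3\cong\tD_3$. Every automorphism of a standard system is induced by a signed permutation, except in $\tD_4$, where these form a subgroup of index $3$.

\begin{lemma}\label{L:standard}
Let $\bdg$ be connected with $m$ vertices. After a switching, the root system generated by the $b_i$ is $\tA_{m-1}$ if $\bdg$ is balanced, $\tD_m$ if $\bdg$ is unbalanced and has no loops, and $\tC_m$ if $\bdg$ has a loop.
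\end{lemma}
\begin{proof}
Switch so that the arrows of a spanning tree are directed. They generate $\tA_{m-1}$, and now $\bdg$ is balanced exactly when all arrows are directed. A bidirected arrow that is not a loop contributes all the roots $\pm(e_u+e_v)$. A loop contributes all the roots $\pm2e_u$, whose reflections produce the rest of $\tC_m$.
\end{proof}

\subsection{\textit{Proof of Theorem A from Section \ref{sec:intro}.}}\label{subsec:A}

An incidence form is non-negative, and it is Cox-regular because the $b_i$ are roots of $\tC_m$. Lemma \ref{L:standard}, applied to each component of $\bdg$, shows that (ii) implies (i).

Let $q$ be connected and satisfy (i), which means that $R_q$ is isometric to a standard system. Every isometry $f$ of $R_q$ onto a standard system $S$ gives a graph $(f\alpha_1,\dots,f\alpha_n)$ with form $q$. Every graph with form $q$ is connected, so by Lemma \ref{L:standard} it arises in this way up to switching. Two isometries $f,f'$ give the same switching class if and only if they have the same target $S$ and $f'f^{-1}\in\Aut(S)$ is induced by a signed permutation. Hence there are two classes in type $\tA_3$, three in type $\tD_4$ and one otherwise. Taking disjoint unions shows that (i) implies (ii).

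Now let $q=q_\bdg$ be arbitrary. By Lemma \ref{L:standard}, each component of $\bdg$ either realizes one component of $q$, or generates $\tD_2$ and realizes two unit components of type $\tA_1$. Two given such components have exactly one realization of the second kind up to switching, because the signed permutations act transitively on the eight ordered orthogonal pairs in $\tD_2$. A switching class is therefore given by a set of disjoint pairs of unit components of type $\tA_1$, together with a class for each remaining component. Counting these choices gives the formula.\hfill$\Box$

\section{Transformations of root sequences and quadratic forms}\label{sec:mut}

In this section $R$ is irreducible. The mutations of a form correspond to the following moves on a sequence of roots: a change of sign, the replacement of adjacent entries $(\alpha,\beta)$ by $(s_\alpha\beta,\alpha)$, and its inverse $(\alpha,\beta)\mapsto(\beta,s_\beta\alpha)$. Let $\simeq$ be the equivalence relation they generate. It preserves $w(\va)$, $\langle\va\rangle$ and the multiset of lengths of the entries. On the corresponding sequences of reflections it is called \textbf{Hurwitz equivalence}. We prove the following.

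\begin{theorem}\label{T:trans}
If two full sequences in $R$ have the same product and the same multiset of root lengths, then they are equivalent under $\simeq$.
\end{theorem}

\subsection{Auxiliary results}

We use three known facts, valid in every finite Coxeter group of rank $r$.
\begin{enumerate}[label=(F\arabic*)]
\item \cite[Lemmas 2 and 3]{Ca} A factorization of $w$ into reflections is shortest if and only if its roots are linearly independent. They then form a basis of $\Fix(w)^\perp$.
\item \cite[Corollary 1.4]{LR} Every factorization of $w$ into reflections is Hurwitz equivalent to a sequence $(t_1,t_1,\dots,t_k,t_k)$ followed by a shortest factorization of $w$.
\item \cite[Theorem 1.1]{BGRW} If $w$ is a product of $r$ reflections that generate the group, then all shortest factorizations of $w$ are Hurwitz equivalent.
\end{enumerate}

As in \cite{DL}, we bring the same root to the end of both sequences and apply induction. The difficulty is to keep the remaining entries full. For a full sequence $\va$ we therefore put
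\[
S(\va)=\{\gamma\in R:\ \va\simeq(\vb,\gamma)\text{ for some full sequence }\vb\}.
\]
A \textbf{completing orbit} is a set $X=\pm H\alpha$, where $H$ is a reflection subgroup that generates $W$ together with $s_\alpha$. The lattice spanned by $X$ is stable under $H$ and under $s_\alpha$. Hence $X$ spans $V$, and in the simply laced case it generates $Q$. By a \textbf{pair} in a sequence we mean two adjacent proportional entries.

\begin{lemma}\label{L:moves}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $\vb$ is full and $\va\simeq(\vb,\alpha)$, then $S(\vb)\subseteq S(\va)$.
\item Without changing the other entries, a pair can be reversed, moved to any position, or replaced by its image under the reflection in any other entry.
\item A full sequence $\va$ with more than $r$ entries is equivalent to some $(\vv,\alpha',\alpha)$ ending in a pair. For every such expression, $(\vv,\alpha')$ is full and $S(\va)$ contains the completing orbit $\pm\langle\vv\rangle\alpha$.
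\end{enumerate}
\end{lemma}
\begin{proof}
If $\vb\simeq(\vb',\gamma)$ with $\vb'$ full, then $\va\simeq(\vb',s_\gamma\alpha,\gamma)$. This gives (a). For proportional $\alpha',\alpha$ we have $(\alpha',\alpha)\simeq(-\alpha,\alpha')$ and
\[
(\alpha',\alpha,\gamma)\simeq(\gamma,\alpha',\alpha)\simeq(s_\gamma\alpha',s_\gamma\alpha,\gamma),
\]
which gives (b). Part (c) follows from (F1), (F2) and (b).
\end{proof}

\subsection{Simply laced types}

\begin{lemma}\label{L:fixed}
Let $R$ be simply laced, and let $\va,\va'$ be full sequences with more than $r$ entries and the same product $w$. If $w$ is not elliptic, then $S(\va)\cap S(\va')\ne\emptyset$.
\end{lemma}
\begin{proof}
By (F1), $\Fix(w)^\perp$ is spanned by roots. Enlarge it to a hyperplane $\lambda^\perp$ spanned by roots; then $\lambda\in\Fix(w)$. By (F1), (F2) and Lemma \ref{L:moves}(b),
\[
\va\simeq(\vv,\beta_1,\beta_1,\dots,\beta_k,\beta_k),\qquad\text{with $\vv$ in $\lambda^\perp$ and all }(\lambda,\beta_j)>0 .
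\]
Choose such an expression with $\sum_j(\lambda,\beta_j)$ minimal. Put $H=\langle\vv\rangle$ and let $\Pi$ be a base of $R_H$. Since $H$ fixes $\lambda$, Lemma \ref{L:moves}(b) allows us to assume that $(\beta_j,\gamma)\le0$ for all $j$ and all $\gamma\in\Pi$.

If $\beta_i=\beta_j$ for some $i\ne j$, then $S(\va)=R$ by Lemma \ref{L:moves}(c), and we are done since $S(\va')\neq\emptyset$. Otherwise $(\beta_i,\beta_j)\le0$ for all $i\ne j$. Indeed, suppose that $(\beta_i,\beta_j)=1$ and $(\lambda,\beta_i)\ge(\lambda,\beta_j)$. Replace $\beta_i$ by $s_{\beta_j}\beta_i=\beta_i-\beta_j$, and move this pair into $\vv$ if it is orthogonal to $\lambda$. This lowers the sum, a contradiction.

So the roots in $\Pi\cup\{\beta_1,\dots,\beta_k\}$ have pairwise non-positive inner products and lie in an open half-space, and their reflections generate $W$. They therefore form a base of $R$, for which $\lambda$ is dominant. It follows that $\Pi$ is a base of $R\cap\lambda^\perp$, that $k=1$, and that $H$ is the stabilizer of $\lambda$ in $W$.

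Apply the same argument to $\va'$, with the same $\lambda$. Either $S(\va')=R$, or we obtain a base $\Pi'\cup\{\beta_1'\}$ with $\beta_1'\in S(\va')$. The element of $W$ taking the first base to the second fixes $\lambda$, which is dominant for both. Hence it lies in $H$ and sends $\beta_1$ to $\beta_1'$. Thus $\beta'_1\in H\beta_1\subseteq S(\va)$.
\end{proof}

\begin{lemma}\label{L:elliptic}
The conclusion of Lemma \ref{L:fixed} also holds if $w$ is elliptic.
\end{lemma}
\begin{proof}
Write $\va\simeq(\vv,\alpha,\alpha)$, and put $H=\langle\vv\rangle$ and $X=\pm H\alpha\subseteq S(\va)$. Since $w\in H$, the system $R_H$ has rank $r$. As $Q=Q_H+\Z\alpha$, there is a homomorphism $\chi:Q\to\Z/d$ with kernel $Q_H$ and $\chi(\alpha)=1$. It is $H$-invariant, hence $w$-invariant. By Lemmas \ref{L:coset} and \ref{L:alcove}(a),
\[
X=\{\beta\in R:\chi(\beta)=\pm1\}\qquad\text{and}\qquad d\le6.
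\]
Define $H',X',\chi',d'$ for $\va'$ in the same way. The first three steps show that
\[
X\cap X'=\emptyset\quad\text{implies}\quad d=d'=5\ \text{ and }\ Q_H=Q_{H'}.\tag{$*$}
\]

\smallskip\noindent\textit{Step 1.} If $d\le4$, the roots outside $X$ lie in a proper subgroup of $Q$. Indeed, there are none for $d=1$, they lie in $\ker\chi$ for $d=2,3$, and they lie in $\chi^{-1}\{0,2\}$ for $d=4$. Since $X'$ generates $Q$, it then meets $X$. By symmetry we may assume that $d,d'\in\{5,6\}$. All components of $R_H$ then have type $\tA$.

\smallskip\noindent\textit{Step 2.} We claim that $\chi'(H\alpha)=\chi'(\alpha)+\chi'(Q_H)$. On a component $\tA_{m-1}$ of $R_H$ the elliptic element $w$ acts as an $m$-cycle. So this component contains a root $\gamma$ such that $\gamma,w\gamma,\dots,w^{m-1}\gamma$ generate its root lattice and have sum zero. Let $\beta\in H\alpha$. Since $H\alpha$ spans $V$ and $H$ preserves the component, $\beta$ is not orthogonal to it. Hence $(\beta,w^j\gamma)>0$ for some $j$, and this number is $1$ because $\beta\notin R_H$. Therefore $\beta-w^j\gamma\in H\alpha$. As $\chi'$ is $w$-invariant, $\chi'(H\alpha)$ is stable under subtraction of $\chi'(\gamma)$. These elements, one for each component, generate $\chi'(Q_H)$, and the claim follows.

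\smallskip\noindent\textit{Step 3.} If $X\cap X'=\emptyset$, then the coset $\chi'(H\alpha)$ generates $\Z/d'$ and avoids $\pm1$. A coset in $\Z/6$ that avoids $\pm1$ is contained in $\{0,3\}$ or in $\{0,2,4\}$. So $d'=5$ and $\chi'(Q_H)=0$. Thus $Q_H\subseteq Q_{H'}$, and comparing indices gives $(*)$.

\smallskip\noindent\textit{Step 4.} Suppose that $X\cap X'=\emptyset$. The sequence $(\vv,\alpha)$ is full and has more than $r$ entries, so it is equivalent to some $(\vv_1,\beta,\beta)$. Then $\va\simeq(\vv_1,\alpha,\beta,\beta)$. Put $H_1=\langle\vv_1,\alpha\rangle$. The root $\alpha$ lies in $Q_{H_1}$ but not in $Q_H=Q_{H'}$. Applying $(*)$ to the new expression for $\va$, we see that $\pm H_1\beta\subseteq S(\va)$ meets $X'$.
\end{proof}

\subsection{The remaining types}\label{subsec:nsl}

Let $R$ be not simply laced, with $r\ge2$. Then $W$ has two conjugacy classes of reflections, and we speak of roots of \textbf{class} $1$ and $2$. The simple roots of class $i$ form a diagram $\tA_{r_i}$, where $r_1+r_2=r$. By the Coxeter presentation there is a surjection
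\[
\rho_i:W\to\mathfrak S_{r_i+1}
\]
that sends the reflections of class $i$ onto the transpositions and kills the other reflections. So a full sequence has at least $r_i$ entries of class $i$.

In type $\tF_4$ the twelve root lines of each class split into three \textbf{frames} of four mutually orthogonal lines. Lines from different frames of one class span a system $\tA_2$. Distinct transpositions in $\mathfrak S_3$ do not commute, so the frames of class $i$ are the fibres of $\rho_i$ on reflections. Thus $W$ permutes them through $\rho_i$.

\begin{lemma}\label{L:meet}
In these types, any two completing orbits consisting of roots of the same length intersect.
\end{lemma}
\begin{proof}
Let $X=\pm H\alpha$ be a completing orbit, and recall that it spans $V$. In type $\tG_2$ it therefore contains at least two of the three lines of its class, which suffices.

Consider types $\tB$, $\tC$ and $\tBC$ in standard coordinates. If $\alpha$ is a multiple of some $e_u$, then $X$ contains all roots of that length. Otherwise $H$ contains the sign change of one coordinate and has at most two orbits on the coordinates. If there is one orbit, then $H=W$. If there are two, say $U$ and $U'$, then $H$ is a direct product of groups acting on $U$ and on $U'$, and one factor contains all sign changes of its coordinates. In both cases $X$ contains all the roots $\pm e_u\pm e_v$ for the edges $uv$ of a complete bipartite graph on $\{1,\dots,r\}$. Two such graphs share an edge, since the first is connected and so crosses the bipartition of the second.

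In type $\tF_4$, say that $\alpha$ has class $1$. Then $\rho_2(H)=\mathfrak S_3$, so $H$ contains a product $z$ of two reflections of class $2$ from different frames. It has order $3$ and preserves each frame of class $1$. It cannot preserve all four lines of a frame. So it permutes three of them cyclically and fixes the fourth pointwise. Some root of $X$ is not fixed by $z$, and hence $X$ contains three lines of one frame. Since $\rho_1(H)$ and $\rho_1(s_\alpha)$ generate $\mathfrak S_3$, the group $H$ moves the frame of $\alpha$. It permutes transitively the frames that meet $X$. Therefore $X$ contains at least three lines from each of at least two frames, and any two such sets intersect.
\end{proof}

\begin{lemma}\label{L:surplus}
Let $\va$ be full with more than $r_i$ entries of class $i$, and let $\ell$ be the length of one of these entries. Then $S(\va)$ contains a completing orbit of roots of length $\ell$.
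\end{lemma}
\begin{proof}
We use induction on the number of entries, which exceeds $r$. Write $\va\simeq(\vv,\alpha',\alpha)$ with a final pair. If $\alpha$ or $\alpha'$ has length $\ell$, apply Lemma \ref{L:moves}(b),(c). Otherwise the full sequence $\vb=(\vv,\alpha')$ has an entry of length $\ell$ in $\vv$. It also has more than $r_i$ entries of class $i$. This is clear if $\alpha$ is not of class $i$. If it is, then $R=\tBC_r$ and $r_i=1$, and $\alpha'$ is a second entry of class $i$. Now apply the induction hypothesis to $\vb$ and use Lemma \ref{L:moves}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trans}]
If $r=1$, the moves permute the entries and change their signs freely. Let $r\ge2$. We use induction on the number $n\geq r$ of entries of the two sequences $\va,\va'$.

If $n=r$, then by (F3) we may assume that $\va$ and $\va'$ define the same sequence of reflections. For reduced $R$ they then agree up to signs. The same holds for $\tBC_r$, where exactly one entry is a multiple of a coordinate vector and its length is prescribed.

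If $n>r$, there is a root $\gamma\in S(\va)\cap S(\va')$. This follows from Lemmas \ref{L:fixed} and \ref{L:elliptic} in the simply laced case, and from Lemmas \ref{L:meet} and \ref{L:surplus} otherwise. So $\va\simeq(\vb,\gamma)$ and $\va'\simeq(\vb',\gamma)$, where $\vb$ and $\vb'$ are full and have the same product and the same lengths. By induction $\vb\simeq\vb'$.
\end{proof}

\subsection{\textit{Proof of Theorem B from Section \ref{sec:intro}.}}\label{subsec:B}

(iii)$\Rightarrow$(ii). Let $\va$ and $\va'$ be the sequences attached to $q$ and $q'$ in Lemma \ref{L:roots}. Theorem \ref{T:trans} gives $g\va\simeq\va'$. Since $q=q_{g\va}$ and $q'=q_{\va'}$, the corresponding mutations take $q$ to $q'$.

(ii)$\Rightarrow$(i). Put $[x,y]=x^\tr\Gc_qy$. Then $[e_i,\,e_{i+1}-\frac{q_{i,i+1}}{q_i}e_i]=0$. So the matrix $T^\tr\Gc_qT$ of this bilinear form in a mutated basis is still upper triangular, and therefore equals $\Gc_{q\circ T}$.

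(i)$\Rightarrow$(iii). By Cox-regularity $\Gc_q=UD$, where $U$ is integral and unitriangular and $D=\mathrm{diag}(q_1,\dots,q_n)$. As $R_q$ is irreducible, the numbers $q_i$ are totally ordered by divisibility. They are thus the invariant factors of $\Gc_q$, and their multiset is preserved by $\approx$.

Let $\Gc_{q}=T^\tr\Gc_{q'}T$. Then $T\Phi_q=\Phi_{q'}T$, so $T$ induces an isometry $g$ of the Euclidean spaces of Lemma \ref{L:roots} with $gw_qg^{-1}=w_{q'}$. Furthermore $T$ maps $\Z^n$ onto $\Z^n$, and it maps $D^{-1}\Z^n=\Gc_q^{-1}\Z^n$ onto $\Gc_{q'}^{-1}\Z^n$. So $g$ identifies the root lattices and also the coroot lattices. By Lemma \ref{L:recover}, $g(R_q)=R_{q'}$.\hfill$\Box$

\section{Classification and further properties}

We now decide which invariants occur in Theorem B. By Section \ref{sec:basics} this is a question about full sequences in an irreducible system $R$. In rank one the only condition is $w=(-1)^n$.

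For simply laced $R$ and $w\in W$, let $\mu(w)$ be the least number of generators of the abelian group
\[
A_w=Q/(1-w)P .
\]
The next result shows that a shortest full sequence with product $w$ has $r+\mu(w)$ entries. This number was computed for the classical families in \cite{DLM1} and for parabolic quasi-Coxeter elements in \cite{DLM2}.

\begin{proposition}\label{P:sl}
Let $R$ be irreducible and simply laced. An element $w\in W$ is the product of a full sequence with $r+c$ entries if and only if $c-\mu(w)\in2\N$. Hence the $\approx$-classes of connected non-negative unit forms of type $R$ and corank $c$ correspond bijectively to the $\Aut(R)$-conjugacy classes of these elements.
\end{proposition}
\begin{proof}
For a prime $p$ let $\mu_p(w)$ be the dimension of $A_w/pA_w$ over $\Z/p$, so that $\mu=\max_p\mu_p$.

\smallskip\noindent\textit{Step 1: necessity.} Let $\va$ be full with $n=r+c$ entries and product $w$. Put $q=q_\va$, and let $K\cong\Z^c$ be the kernel of the surjection $\varpi:\Z^n\to Q$, $e_i\mapsto\alpha_i$. The form $[x,y]=x^\tr\Gc_qy$ is unimodular. So there is a map $j:P\to\Z^n$ with $[x,j\lambda]=(\varpi x,\lambda)$ for all $x$. If $\lambda=\varpi y$ with $y\in\R^n$, then $j\lambda=\Gc_q^{-1}G_qy=(1-\Phi_q)y$. Hence $\varpi j=1-w$.

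The map $\Z^n\to K^*=\mathrm{Hom}(K,\Z)$, $y\mapsto[-,y]$, is surjective with kernel $jP$. Therefore
\[
A_w\cong\Z^n/(K+jP)\cong\operatorname{coker}(K\to K^*).
\]
The form $[-,-]$ is alternating on $K$, so its rank modulo $p$ is even. Thus $c-\mu_p(w)\in2\N$ for every $p$, which proves necessity. Every $w$ is the product of some full sequence, since pairs may be appended. So we also obtain
\begin{equation}\label{eq:parity}
\det w=(-1)^{r+\mu_p(w)}\qquad\text{for all $w\in W$ and all primes $p$.}
\end{equation}

\smallskip\noindent\textit{Step 2.} We find a root $\alpha$ that is non-zero in $A_w/pA_w$ whenever $\mu_p(w)>0$. If $w$ is not elliptic, choose $\lambda$ as in the proof of Lemma \ref{L:fixed}. After scaling it is a fundamental weight for some base, so $(\lambda,\alpha)=1$ for a root $\alpha$. Since $(\lambda,-):Q\to\Z$ factors through $A_w$, this root works.

Let $w$ be elliptic. For each prime $p$ dividing $|A_w|$, choose a surjection $\chi_p:Q\to\Z/p$ that factors through $A_w$. We need a root outside all the kernels. By Lemma \ref{L:alcove}, $p\le5$. If $p=5$ occurs, then $w$ is a Coxeter element of $2\tA_4\subset\tE_8$ and $|A_w|=\det(1-w)=25$. A single prime causes no difficulty, so the only case left is that of the two primes $2$ and $3$.

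Take a root $\beta$ with $\chi_3(\beta)\ne0$. The span of the roots outside $\ker\chi_2$ is stable under all reflections, so it is $V$. Hence there is a root $\gamma$ with $\chi_2(\gamma)\neq0$ and $(\beta,\gamma)<0$. If neither $\beta$ nor $\gamma$ works, then $\chi_2(\beta)=0$ and $\chi_3(\gamma)=0$. In that case $\beta+\gamma$ is a root that works.

\smallskip\noindent\textit{Step 3: sufficiency.} As pairs may be appended, it is enough to treat $c=\mu(w)$. We use induction on $\mu(w)$. If $\mu(w)=0$, then $w$ is elliptic, and the $r$ roots of a shortest factorization span a lattice containing $(1-w)P=Q$. They form a full sequence by Lemma \ref{L:coset}.

If $\mu(w)>0$, take $\alpha$ from Step 2 and put $w'=s_\alpha w$. The groups $A_w$ and $A_{w'}$ have the same quotient by the class of $\alpha$. If $\mu_p(w)>0$, this gives $\mu_p(w')\le\mu_p(w)$, and the inequality is strict by \eqref{eq:parity}. If $\mu_p(w)=0$, it gives $\mu_p(w')\le1$, while $\mu(w)$ is even by \eqref{eq:parity}. So $\mu(w)-1-\mu(w')\in2\N$. By induction $w'$ is the product of a full sequence with $r+\mu(w)-1$ entries, and we put $\alpha$ in front of it.

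The last assertion of the proposition now follows from Theorem B.
\end{proof}

In the setting of subsection \ref{subsec:nsl}, call $w$ \textbf{split} if it is a Coxeter element of a subsystem $2\tA_1$ in $R=\tG_2$, or of a subsystem $2\tA_2$ in $R=\tF_4$. In both cases the two summands have different classes.

\begin{proposition}\label{P:nsl}
Let $R$ be irreducible and not simply laced, with $r\ge2$. Let $w\in W$, and let $k_i$ be the number of cycles of $\rho_i(w)$, fixed points included. Then $w$ is the product of a full sequence with $n_i$ entries of class $i$ if and only if
\[
n_i-(r_i+k_i-1)\in2\N\qquad\text{for }i=1,2,
\]
and, in case $w$ is split, $n_1+n_2>r$.
\end{proposition}
\begin{proof}
The displayed condition is necessary by the Riemann--Hurwitz formula for transpositions that generate $\mathfrak S_{r_i+1}$. Consider a full sequence of $r$ roots in $\tG_2$ or $\tF_4$. These roots and their coroots are bases of $Q$ and $Q^\vee$, which are dual lattices in these types. So $\det(1-w)=1$ by Lemma \ref{L:roots}, whereas a split element gives $4$ or $9$.

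Conversely, assume first that $k_1=k_2=1$. A shortest factorization of $w$ has at most $r$ entries and at least $r_i$ of class $i$, hence exactly $r_i$. Their images generate $\mathfrak S_{r_i+1}$. In types $\tB$, $\tC$ and $\tBC$ this makes the sequence full. In types $\tG_2$ and $\tF_4$ the entries of class $i$ generate a system $\tA_{r_i}$, and the only irreducible subsystem containing both is $R$. So either the sequence is full, or the two systems are orthogonal and $w$ is split. In the latter case it becomes full after appending a pair $(\gamma,\gamma)$, for any root $\gamma$ of either class outside the two systems. Further pairs give all larger $n_i$.

Now let $k_i>1$, and use induction on $k_1+k_2$. Choose a reflection $s$ such that $\rho_i(s)$ joins two cycles of $\rho_i(w)$. If $ws$ is not split, apply the induction hypothesis to $ws$ and append a root of $s$. Such a choice is always possible. In $\tG_2$ there are three candidates for $s$, and only $-1$ is split. In $\tF_4$ the four reflections of a frame are candidates, and their sum is twice the identity. If all four elements $ws$ were split, each would have trace $-2$, so $w$ would have trace $-4$. Then $w=-1$ and $ws$ has order $2$, a contradiction.
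\end{proof}

In type $\tBC$, the entries that are multiples of coordinate vectors may be made short or long at will. So the two propositions cover all connected non-negative Cox-regular forms. For unit forms the connectedness can be dropped.

\begin{corollary}\label{C:disc}
Two non-negative unit forms $q,q':\Z^n\to\Z$ satisfy $q\approx q'$ if and only if some isometry $g:R_q\to R_{q'}$ satisfies $gw_qg^{-1}=w_{q'}$.
\end{corollary}
\begin{proof}
Necessity is proved as in subsection \ref{subsec:B}, the roots being the vectors of squared length $2$ in $Q$.

For sufficiency, append a pair $(\alpha_1,\alpha_1)$ to a full sequence $(\alpha_1,\dots,\alpha_l)$, and consider the form $[-,-]$ on $\Z^{l+2}$. The radical vectors $x=e_{l+1}-e_{l+2}$ and $y=e_{l+2}-e_1$ satisfy $[x,y]=1$. They span a unimodular alternating plane $J$, which splits off orthogonally. Its complement is isometric to $x^\perp/\Z x$, hence to the original bilinear lattice $\Z^l$.

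By Theorem B and Proposition \ref{P:sl}, the bilinear lattice of each component of $q$ is therefore the sum of copies of $J$ and a lattice that depends only on the root system and the product of that component. The total number of copies of $J$ is determined by $n$.
\end{proof}

\subsection{\textit{Proof of Theorem C from Section \ref{sec:intro}.}}\label{subsec:C}

Switching preserves all the data, so we may assume that both graphs generate standard systems, as in Lemma \ref{L:standard}. Since there are at least five vertices, isometric systems are equal, and their automorphisms are induced by signed permutations. For $\tD_m$ and $\tC_m$ all signed permutations occur, and for $\tA_{m-1}$ the permutations and their negatives occur. So in each case two elements of the Weyl group are conjugate under $\Aut(R)$ exactly when their cycle types agree. The diagonal coefficients are $2$ for loops and $1$ for other arrows. The equivalence of (i) and (ii) now follows from Theorem B.

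For $h>0$ the existence statement is Proposition \ref{P:nsl} for $\tC_m$. There one of the maps $\rho_i$ gives the underlying permutation, with $k^++k^-$ cycles, and the other gives the parity of $k^-$.

For $h=0$, the Weyl group of $\tA_{m-1}$ has exactly the cycle types with $k^-=0$, and that of $\tD_m$ exactly those with $k^-$ even. By Proposition \ref{P:sl} it remains to show that
\begin{equation}\label{eq:mu}
\mu(w)=k^+-1\ \text{ in type }\tA_{m-1},\qquad \mu(w)=k^++\max(k^--2,0)\ \text{ in type }\tD_m .
\end{equation}
Conjugate $w$ so that its positive cycles carry no minus sign and its negative cycles carry one each. Summing the coordinates over each cycle identifies $\Z^m/(1-w)\Z^m$ with $\Z^{k^+}\oplus(\Z/2)^{k^-}$. In type $\tA$ we have $(1-w)P=(1-w)\Z^m$, so $A_w$ is the subgroup of elements with sum zero. In type $\tD$ we have $P=\Z^m+\Z(\frac12,\dots,\frac12)$, so $A_w$ is the subgroup of elements with even sum, modulo $(0,\dots,0;1,\dots,1)$. This proves \eqref{eq:mu}.\hfill$\Box$

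\section{Applications}

\subsection{Simson's question on Coxeter polynomials}

Simson asked whether connected non-negative unit forms with the same Dynkin type, corank and Coxeter polynomial are strongly Gram congruent, see \cite[Problem 1]{JG}. The answer is negative.

\begin{example}\label{E:seven}
Consider the unbalanced graphs on five vertices
\begin{align*}
\bdg&=(e_1-e_2,\ e_2-e_3,\ e_3-e_4,\ e_4-e_5,\ e_4-e_5,\ e_4+e_5,\ e_4+e_5),\\
\bdg'&=(e_1-e_2,\ e_2-e_3,\ e_2+e_3,\ e_3-e_4,\ e_3-e_4,\ e_4-e_5,\ e_4-e_5).
\end{align*}
Their cycle types are $(4,1;\emptyset)$ and $(1,1;2,1)$. Both forms have type $\tD_5$, corank $2$ and Coxeter polynomial $(t-1)^3(t^4-1)$. They are not strongly Gram congruent, since $w_{\bdg'}$ fixes the root $e_4-e_5$ and $w_\bdg$ fixes no root of $\tD_5$.
\end{example}

The complete answer is as follows. The positive answers for $c=0$ and for type $\tA$ are the results of \cite{Si} and \cite{JG}.

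\begin{theorem}\label{T:Simson}
The Coxeter polynomial is a complete invariant of $\approx$ among connected non-negative unit forms of Dynkin type $R$ and corank $c$ if and only if one of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $R$ is $\tA_r$, $\tD_4$ or $\tE_6$;
\item $c=0$;
\item $c=1$ and $R$ is not $\tD_{4k}$ with $k\ge2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{P:sl} and Lemma \ref{L:roots}(b), we must decide whether the characteristic polynomial separates the $\Aut(R)$-classes of elements with $c-\mu(w)\in2\N$. We use two facts from Carter's classification \cite{Ca}. The characteristic polynomial separates all conjugacy classes of $W$ in types $\tA_r$ and $\tE_6$, and it separates the elliptic classes in every irreducible simply laced type.

\smallskip\noindent\textit{Cases \textnormal{(a)} and \textnormal{(b)}.} Only $\tD_4$ remains. Among its eleven cycle types, the polynomials coincide only for $(2,2;\emptyset)$ and $(1,1;1,1)$, and for $(4;\emptyset)$ and $(1;2,1)$. These are Coxeter elements of subdiagrams $2\tA_1$ and $\tA_3$ respectively, and they are conjugate under triality.

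\smallskip\noindent\textit{Corank $1$, type $\tD_r$ with $r\ge5$.} By \eqref{eq:mu} we have $k^+=1$ and $k^-\in\{0,2\}$. If $a$ has odd part $o$, then
\[
t^a-1=(t^o-1)(t^o+1)(t^{2o}+1)\cdots(t^{a/2}+1).
\]
The polynomials $t^o-1$ ($o$ odd) and $t^b+1$ ($b\geq 1$) are multiplicatively independent, because the largest orders of their roots are distinct. Suppose that different types $(a;\pi)$ and $(a';\pi')$ with $a\ge a'$ have the same polynomial. Then $a=2^ja'$ with $j>0$, and $\pi'$ has $j$ more parts than $\pi$. So $j=2$, $\pi=\emptyset$ and $r=4a'$. Conversely, $(4k;\emptyset)$ and $(k;2k,k)$ have the same polynomial.

\smallskip\noindent\textit{Corank $1$, types $\tE_7$ and $\tE_8$.} The sequence of the form is equivalent to some $(\vv,\beta,\beta)$, where $(\vv,\beta)$ is a basis of $Q$. So $\vv$ is a basis of the root lattice of a parabolic subsystem $R'$ of rank $r-1$, and $w$ is elliptic in the Weyl group of $R'$. By Lemma \ref{L:roots}(b), the value at $1$ of $\det(t-w)/(t-1)$ is the Cartan determinant of $R'$. Deleting one node gives the determinants
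\[
4,7,12,24,15,8,3\ \text{ for }\tE_7,\qquad 4,8,14,30,20,12,6,2\ \text{ for }\tE_8 .
\]
They are distinct in each list, so the polynomial determines $R'$ up to conjugacy. At most one component of $R'$ is not of type $\tA$, and type $\tA$ has only one elliptic class. Hence the polynomial determines the class of $w$.

\smallskip\noindent\textit{Corank at least $2$.} Since pairs may be appended, it suffices to give counterexamples for $c=2$ and $c=3$. In the following table a subsystem stands for its Coxeter element.
\[
\begin{array}{c|c|c}
R&c=2&c=3\\\hline
\tD_r,\ r\ge5&(4,r-4;\emptyset),\ \ (1,r-4;2,1)&(2,2,r-4;\emptyset),\ \ (1,1,r-4;1,1)\\
\tE_7&\tA_5',\ \ \tA_5''&(\tA_3+\tA_1)',\ \ (\tA_3+\tA_1)''\\
\tE_8&\tA_5+\tA_1,\ \ \tD_4+\tA_2&\tA_7,\ \ \tA_7\subset\tE_7
\end{array}
\]
Primes mark the two conjugacy classes of parabolic subsystems of that type in $\tE_7$. All listed subsystems except $\tA_7\subset\tE_7$ are parabolic. The two elements in each cell have the same characteristic polynomial. They occur in corank $c$: in type $\tD$ use \eqref{eq:mu}, and in type $\tE$ append pairs to a base of the subsystem. For $\tA_7\subset\tE_7$, one pair gives $\tE_7$ and a second gives $\tE_8$. They are not conjugate under $\Aut(R)$: in type $\tD$ their cycle types differ, and in type $\tE$ the systems $R\cap\Fix(w)^\perp$ are not conjugate under $\Aut(R)=W$.
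\end{proof}

\subsection{Lewis's conjecture on Hurwitz orbits}

The following statement is the conjecture of \cite[\S5]{Le}, as formulated in \cite[Conjecture 1.1]{DL}.

\begin{theorem}\label{T:Lewis}
Two reflection factorizations of an element of a finite Coxeter group are Hurwitz equivalent if and only if they generate the same subgroup and have the same multiset of conjugacy classes in that subgroup.
\end{theorem}
\begin{proof}
Necessity is clear. For sufficiency let $W$ be the common subgroup. Reflections in different irreducible factors commute, so we may sort them and assume that $W$ is irreducible. Weyl groups are covered by Theorem \ref{T:trans}, and the statement for dihedral groups is proved in \cite{Be}. There remain $\tH_3$ and $\tH_4$. They have one class of reflections, and Lemma \ref{L:moves} holds for them with the same proof.

Let $\va$ be full with $n$ entries and product $w$, and let $l$ be the length of a shortest factorization of $w$. By (F2), $n\ge2r-l$. We use the following known result for the case of equality. Then $w$ is a parabolic quasi-Coxeter element \cite[Theorem 5.8]{DLM2}, so by \cite{DL} its shortest factorizations generate a parabolic subgroup, and the theorem holds for $w$. As $l\le r$ and $l\equiv n\pmod2$, this settles $n\le r+1$.

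Let $n>r+1$. By the induction in the proof of Theorem \ref{T:trans}, it suffices to show that $S(\va)$ contains more than half of all roots. Repeated use of Lemma \ref{L:moves}(a),(c) gives $S(\va)\supseteq S(\vb)$ for a full sequence $\vb=(\vv,\beta,\beta)$ with $r+1$ entries. Then $H=\langle\vv\rangle$ is parabolic of rank $r-1$. By the case already settled, $\vb\simeq(\vv,\gamma,\gamma)$ whenever $H$ and $s_\gamma$ generate $W$, and so $\gamma\in S(\va)$. It remains to see that fewer than half of the reflections fail to generate $W$ together with $H$. Such a reflection lies in $H$ or in a proper reflection subgroup of rank $r$ that contains $H$.

We use the lists of reflection subgroups in \cite{DPR}. In $\tH_3$ the proper ones of rank $3$ have type $3\tA_1$, so at most $5$ of the $15$ reflections fail. In $\tH_4$ the proper ones of rank $4$ have types $\tH_3+\tA_1$, $2\tI_2(5)$, $2\tA_2$, $\tA_4$, $\tD_4$ and $4\tA_1$, and there are $60$, $36$, $100$, $60$, $25$ and $75$ of them. Counting inclusions in two ways shows that $H$ lies in exactly one subgroup of each type listed below, and in no other.
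\[
\begin{array}{c|c|l|c}
H&\text{conjugates}&\text{subgroups containing }H&\text{failing reflections}\\\hline
\tH_3&60&\tH_3+\tA_1&15+1\\
\tI_2(5)+\tA_1&360&\tH_3+\tA_1,\ \ 2\tI_2(5)&6+10+4\\
\tA_2+\tA_1&600&\tH_3+\tA_1,\ \ 2\tA_2,\ \ \tA_4&4+12+2+6\\
\tA_3&300&\tA_4,\ \ \tD_4&6+4+6
\end{array}
\]
Thus at most $24$ of the $60$ reflections fail.
\end{proof}

\end{document}
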